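\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\title{Excitable Networks of Optimal Size for Robust Computation with Continuous Time Recurrent Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous time recurrent neural networks (CTRNN) can compute by moving between stable equilibria in response to inputs. We determine, for every finite state task and up to a constant factor, how many cells are needed when the weight matrix has bounded norm and the computation must survive perturbations of fixed size per cell. The answer is that $n$ cells are equivalent to a computer with order $n$ bits of writable memory and order $n^2$ bits of program. In particular, any automaton with $N$ states is realised as an excitable network attractor by $O(\sqrt{N\log N})$ cells, and this order cannot be improved. The construction applies to both the logistic and the piecewise affine activation function, needs no external clock, and takes time $O(\log n)$ per step. It works indefinitely while an adversary controls a fixed fraction of the cells, and for a time exponential in $n$ under white noise of small fixed amplitude.

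\smallskip
\noindent\textbf{Keywords:} Continuous Time Recurrent Neural Network $\cdot$ Excitable Network Attractor $\cdot$ Finite Automaton $\cdot$ Fault Tolerance
\end{abstract}

\section{Introduction}

A neural system that follows discrete rules has to do so with continuous and unreliable parts. Its activity must hold the present state of the computation, its connections must hold the rules, and its dynamics must bring the two together before errors destroy either. The question we address is how much computation a given number of cells can support under these conditions.

Excitable network attractors \cite{AP16} give a dynamical description of such computations: states are stable equilibria, and inputs push the trajectory from one basin to another. Ashwin and Postlethwaite \cite{AP21} realise a directed graph on $N$ vertices, with a few small subgraphs excluded, in a continuous time recurrent neural network (CTRNN) of $N$ cells with piecewise affine activation. They raise the problems of finding denser encodings and of treating smooth activation functions. Each of their states is held by one active cell, so the failure of one cell can erase it.

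For noiseless threshold neurons in discrete time, the size of the network needed for an automaton is a classical problem going back to Minsky \cite{Minsky}. Following Alon, Dewdney and Ott \cite{ADO}, it was shown by Horne and Hush \cite{HH} and Indyk \cite{Indyk} that $O(\sqrt N)$ neurons suffice for $N$ states, or $O(\sqrt{N\log N})$ if the weights are $\pm1$. These constructions are not designed to survive faults. Discrete networks can in turn be simulated in continuous time \cite{SO}. For analog neurons the size question needs a robustness requirement, since with unlimited precision a bounded number of neurons can simulate any automaton \cite{Indyk}. Noise is known to restrict analog networks to regular languages \cite{Casey,MO}, but this does not say which languages fit into $n$ cells.

Work on robust networks suggests that robustness costs capacity. Cotteret et al.\ \cite{Cotteret} find numerically that their attractor networks hold automata of size linear in $n$ when the states are densely coded, and nearly quadratic when they are sparsely coded. A sparse state, however, is erased by silencing a small fraction of the cells. Chaudhuri and Fiete \cite{CF} use expander codes to obtain exponentially many robust states, without prescribed transitions between them. In the theory of fault tolerant circuits \cite{vN,Spielman}, Anshu et al.\ \cite{Anshu} tolerate $n^{1-o(1)}$ adversarial faults per step with almost linear width. Gay and Jeronimo \cite{GJ} tolerate a constant fraction with linear width, for quantum circuits assisted by noiseless classical computation. In these circuit models the sequence of gates is supplied from outside, whereas a CTRNN must store its program and retrieve it with the same faulty cells.

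We show that quadratic capacity is compatible with the failure of a fixed fraction of the cells, and that no robust network does better. The systems we consider are
\begin{equation}\label{eq:ctrnn}
\dot y=-y+W\phi(y)+b+I(t),\qquad y\in\R^n,
\end{equation}
where $W$ is the weight matrix and $I$ is the input. The constant bias $b$ amounts to giving each cell its own threshold, as in \cite{Beer}. The function $\phi$ acts componentwise and is either
\[
\phi_S(y)=\frac{1}{1+e^{-(y-\theta)/\epsilon}}
\quad\text{or}\quad
\phi_P(y)=\min\Big\{1,\max\Big\{0,\frac12+\frac{y-\theta}{4\epsilon}\Big\}\Big\},
\]
with any fixed $\epsilon>0$ and $\theta$. We write $\langle x,y\rangle=n^{-1}\sum x_iy_i$ and $\|y\|=\langle y,y\rangle^{1/2}$, and require the operator norm $\|W\|$ to be bounded independently of $n$. This is the usual scaling, in which dense random weights have size $n^{-1/2}$, and it prevents noise from being defeated simply by enlarging the weights.

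Section~\ref{sec:method} contains the two main results. Theorem~\ref{thm:main} realises any machine with program and memory as a robust excitable network, and Theorem~\ref{thm:converse} shows that this gives the optimal number of cells for every task. Section~\ref{sec:ex} applies them to automata, to Turing machines and to specific kinds of noise. Section~\ref{sec:discuss} discusses limitations and a conjecture. Definitions and details of the proofs are in the appendices.

\section{Construction of a CTRNN with a robust network attractor}\label{sec:method}

Fix an input alphabet $\{1,\dots,k\}$ with $k\ge2$. A \emph{machine} $M$ has $N\ge2$ control states and $m\ge0$ bits of memory. Control states are of two types.
\begin{itemize}
\item A \emph{waiting} state has an output label $\pm1$ and a successor for each input symbol.
\item A \emph{working} state reads one specified bit of memory. The value read determines a value to write in its place and the next control state.
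\end{itemize}
A \emph{configuration} is a control state together with the memory contents. The machine comes with a set $\mathcal C$ of waiting configurations, one of them initial. We require that from $c\in\mathcal C$ each symbol $s$ leads, after a finite number $t(c,s)\ge1$ of steps, to a next waiting configuration $c\cdot s\in\mathcal C$. The \emph{transition graph} has vertices $\mathcal C$ and edges $c\to c\cdot s$. The \emph{language} of $M$ consists of the input words that lead from the initial configuration to label $+1$. A finite automaton is the case $m=0$.

The table of successors takes order $N\log N$ bits to write down, and we define the \emph{size} of the machine to be
\begin{equation}\label{eq:size}
S(M)=m+\sqrt{N\log N}.
\end{equation}

The symbol $s$ is presented to \eqref{eq:ctrnn} as an impulse, or \emph{kick}, that sends $y$ to $y+u_s$. The vector $u_s$ does not depend on the state, and $I=0$ between kicks. To cover many kinds of perturbation at once, we call a continuous curve $y$ on a time interval an \emph{$\eta$-orbit} if
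\begin{equation}\label{eq:orbit}
\Big\|y(t)-e^{-(t-t')}y(t')-\int_{t'}^te^{-(t-t'')}\big(W\phi(y(t''))+b\big)\,dt''\Big\|\le\eta
\end{equation}
for all $t'\le t$ in that interval. For example, a solution subject to any forcing of norm at most $\eta$ is an $\eta$-orbit. Such a forcing may have size $\eta$ in every cell, or size $1$ in $\eta^2n$ cells.

\subsection{Realisation of arbitrary machines as network attractors}

\begin{theorem}\label{thm:main}
There are positive constants $K,\delta,\rho,\eta$, depending only on $k$ and $\phi$, with the following property. For every machine $M$ there is a CTRNN with $n\le KS(M)$ cells and $\|W\|,\|b\|\le K$, kicks $u_s$ with $\|u_s\|<\delta$, and distinct exponentially stable equilibria $\xi_c$ $(c\in\mathcal C)$ with $\|\xi_c\|\le K$, such that:
\begin{enumerate}
\item[(i)] Every $\eta$-orbit that starts within $\rho$ of $\xi_c+u_s$ is within $\rho$ of $\xi_{c\cdot s}$ at all times after $K\,t(c,s)\log n$. Every $\eta$-orbit that starts within $\rho$ of $\xi_c$ is within $\rho$ of $\xi_c$ at all times after $K$.
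\item[(ii)] The excitable network of amplitude $\delta$ between the $\xi_c$ realises the transition graph of $M$.
\item[(iii)] There is a vector $o$ with $\|o\|\le K$ such that, within $\rho$ of $\xi_c$, the readout $\langle o,y\rangle$ has modulus at least $1$ and its sign is the label of $c$.
\end{enumerate}
\end{theorem}

Part (ii) asserts both that all edges occur as connections and that there are no other connections between these equilibria (Appendix~\ref{app:def}).

\begin{proof}
We describe the construction here and verify each step in Appendix~\ref{app:proof}.

The difficulty is to retrieve one instruction from $n^2$ stored bits. The weights can robustly associate a pattern of order $n$ bits with each of $n$ orthogonal addresses (Lemma~\ref{lem:lookup}). But an instruction is only $O(\log n)$ of these bits, and if it is ever carried by $o(n)$ cells then a permitted perturbation can change it. It has to be extracted through intermediate patterns that are all spread over the network and can all be repaired.

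We store the patterns as words of an expander code over $\F_3$, which has a contracting decoder (Lemma~\ref{lem:restore}). The code is chosen to be invariant under a group $\F_2^r$ of order comparable to $n/\log n$. It therefore splits into components indexed by characters, each carrying order $\log n$ bits. Projection onto one component is a product of $r$ simple operations, and each of them \emph{maps the code to itself}. The same decoder can therefore repair every intermediate pattern. Moreover the $r$ operations can be made to act on mutually orthogonal subspaces, so that one matrix of norm one performs them all. A second sequence of $O(\log n)$ operations converts the surviving component into a new address (Lemma~\ref{lem:read}). The same procedure reads the memory, and writing is addition of a codeword.

This gives a discrete time system that simulates $M$ (Lemma~\ref{lem:program}). An excitable clock turns it into a flow with one stable equilibrium for each waiting configuration (Lemma~\ref{lem:clock}). Finally, Appendix~\ref{app:cells} obtains this flow as the slow dynamics of a CTRNN and deduces (i)--(iii).
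\end{proof}

\subsection{The number of cells needed for a given task}

The converse makes no assumption about how the network computes, and in particular does not assume that it has equilibria. A \emph{$(K,\eta)$-recogniser} for a language $\mathcal L$ consists of a CTRNN, an initial state $y^0$, kicks $u_s$, a readout vector $o$ and a delay $t_*$. Each of $W,b,y^0,u_s,o$ has norm at most $K$, and the following must hold. Suppose a word is presented by kicks, each at least $t_*$ after the previous kick or the start, and that $y$ follows $\eta$-orbits in between and afterwards. Then from $t_*$ after the last kick (or the start, for the empty word), $\langle o,y\rangle\ge1$ if the word is in $\mathcal L$, and $\langle o,y\rangle\le-1$ if it is not.

Let $n_{K,\eta}(\mathcal L)$ be the least number of cells in such a recogniser, and let $S(\mathcal L)$ be the least size of a machine with language $\mathcal L$.

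\begin{theorem}\label{thm:converse}
For all sufficiently large $K$ and sufficiently small $\eta>0$ there is a constant $K'=K'(K,\eta,k,\phi)$ such that, for every regular language $\mathcal L$,
\[
S(\mathcal L)/K'\ \le\ n_{K,\eta}(\mathcal L)\ \le\ K'S(\mathcal L).
\]
\end{theorem}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:main}(i) and (iii) by induction on the length of the word. For the lower bound, robustness allows the state to be rounded to $O(n)$ bits and the weights to $O(n^2)$ bits. Appendix~\ref{app:converse} shows that a machine with $O(n)$ bits of memory and $O(n^2/\log n)$ control states can integrate the rounded equations.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Arbitrary automata}\label{sec:automata}

\begin{corollary}\label{cor:automata}
Every automaton with $N$ states, and hence every directed graph on $N$ vertices with out-degree at most $k$, is realised as in Theorem~\ref{thm:main} by $O(\sqrt{N\log N})$ cells, with transitions taking time $O(\log N)$. For any fixed $K$ and $\eta$, there are automata with $N$ states for which every $(K,\eta)$-recogniser has $\Omega(\sqrt{N\log N})$ cells.
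\end{corollary}

\begin{proof}
The first part is the case $m=0$, where unused symbols leave the state unchanged. For the second, take states $\mathbb Z/N\mathbb Z$, with $0$ the initial and only accepting state. Let symbol $1$ add one and symbol $2$ apply an arbitrary map $f$. The word $1^i21^j$ is accepted exactly when $f(i)+j=0$, so we obtain $N^N$ different languages. There are at most $(2N_1^k+4mN_1^2)^{N_1}N_12^m$ machines with $N_1$ control states and $m$ bits, and hence $2^{O(S^2)}$ languages with $S(\mathcal L)\le S$. All but a fraction $N^{-N/2}$ of our languages therefore have $S(\mathcal L)=\Omega(\sqrt{N\log N})$, and Theorem~\ref{thm:converse} applies.
\end{proof}

\subsection{Shift registers and Turing machines}

A machine that remembers its last $m$ binary inputs needs $m$ bits and $O(m)$ control states. Its transition graph is the de Bruijn graph on $2^m$ vertices, which for $m\ge3$ contains each of the three subgraphs excluded in \cite{AP21}. Theorem~\ref{thm:main} realises it with $O(m)$ cells. If the output is the oldest stored symbol, then any equivalent machine has at least $2^m$ configurations, so $\Omega(m)$ cells are necessary.

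More generally, a fixed Turing machine that processes each input symbol on a tape of length $m$ is a machine with $O(m)$ bits and $O(m)$ control states, where the control state records the position of the head. It runs robustly on $O(m)$ cells with slowdown $O(\log m)$.

\subsection{Noise, faulty cells and imprecise weights}

Consider the stochastic system
\begin{equation}\label{eq:sde}
dy=\big(-y+(W+W_1)\phi^\dagger(t)+b+f(t)\big)\,dt+\sigma\,d\mathcal B(t),
\end{equation}
where $\mathcal B$ is a standard Brownian motion in $\R^n$. The vector $\phi^\dagger(t)\in[0,1]^n$ agrees with $\phi(y(t))$ except in at most $\alpha n$ cells. The faulty cells, their outputs and the forcing $f$ may change with time and may depend on the whole past.

\begin{corollary}
Take the CTRNN of Theorem~\ref{thm:main}, and suppose that $K\sqrt\alpha+\|W_1\|+\sup\|f\|\le\eta/2$. There is $\sigma_0>0$, independent of the machine, such that for $\sigma\le\sigma_0$ the following holds with probability at least $1-2e^{-n}$. Up to time $e^n$ the solution of \eqref{eq:sde} is an $\eta$-orbit between kicks, and so makes every transition correctly when the kicks are spaced as in Theorem~\ref{thm:main}(i).
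\end{corollary}

\begin{proof}
The error in the drift contributes at most $\eta/2$ to \eqref{eq:orbit}. The noise contributes at most $2\sigma\sup\|v\|$, where $dv=-v\,dt+d\mathcal B$ and $v(0)=0$. On any unit time interval the maxima $M_i=\max|v_i|$ are independent, and by the reflection principle $\mathbb E\exp(c_0M_i^2)\le2$ for an absolute constant $c_0>0$. The probability that $\sigma\|v\|$ exceeds $\eta/4$ on that interval is thus at most $2^n\exp(-c_0\eta^2n/16\sigma^2)$. This is below $e^{-2n}$ for small $\sigma$, and we sum over the intervals.
\end{proof}

Independent centred errors of size at most $h/\sqrt n$ in the weights give $\|W_1\|=O(h)$ with high probability (Appendix~\ref{app:circuits}). The construction therefore does not rely on finely tuned weights.

\section{Discussion}\label{sec:discuss}

Theorems~\ref{thm:main} and~\ref{thm:converse} identify the computational content of a robust CTRNN: a constant number of bits of working memory per cell, and a constant number of bits of program per connection. Both can be used to full order at once. The theorems also support the suggestion in \cite{AP21} that excitable networks are a natural way for a CTRNN to compute. Whatever dynamics a robust recogniser uses, an excitable network performs the same task with at most a constant factor more cells, although possibly more slowly.

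The results are asymptotic. The constants are very large, some weights are chosen at random, and nothing is claimed about what training will find. We also do not prove that the realisation is almost complete, since a solution that lingers at the threshold of excitation is shown only to keep its stored configuration. The conjecture in \cite{AP21} on almost complete realisation with four weight values is a separate question.

The one cost for which we have no lower bound is the delay. Our construction halves the stored information at each of $O(\log n)$ stages, and bounded weights seem to prevent doing much more at once.

\begin{conjecture}
Fix $K$ and $\eta$. For most of the automata in Section~\ref{sec:automata}, a $(K,\eta)$-recogniser with $O(\sqrt{N\log N})$ cells must have delay $\Omega(\log N)$.
\end{conjecture}

\appendix

\section{Definition of excitable network}\label{app:def}

We follow \cite{AP16,AP21}, using the norm $\|\cdot\|$. There is an \emph{excitable connection of amplitude $\delta$} from $\xi$ to $\xi'$ if some solution of \eqref{eq:ctrnn} with $I=0$ starts at distance less than $\delta$ from $\xi$ and converges to $\xi'$. The \emph{excitable network} between a finite set of equilibria is the union of these forward orbits. It \emph{realises} a graph if the equilibria correspond to the vertices and, for distinct vertices, there is a connection exactly when there is an edge.

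\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

We use a large integer $\nu$, and the final number of cells will be a fixed multiple of $\nu$. In this appendix all vectors have $O(\nu)$ components, and $\|x\|$ is the Euclidean length divided by $\sqrt\nu$. Implied constants, and objects called \emph{fixed}, do not depend on $\nu$ or on the machine. We identify $\F_3$ with $\{-1,0,1\}\subset\R$, so that products agree with real products.

\subsection{Circuits and tables}\label{app:circuits}

A \emph{layer} is a map $x\mapsto g(Ax+b)$ with $\|A\|,\|b\|=O(1)$. Here $g$ splits its argument into tuples of bounded length and applies to each a \emph{unit}, which is a smooth compactly supported function from a fixed finite list. A \emph{circuit} is a composition of $O(1)$ layers. It is \emph{discrete} at $x$ if, on input $x$, every unit receives an argument from a fixed finite set.

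Circuits have bounded components and bounded Lipschitz constants. A bounded number of them can be composed or run side by side. Units can perform componentwise arithmetic in $\F_3$, and real arithmetic on bounded ranges.

We use the standard fact that a $p\times q$ matrix with independent centred entries in $[-1,1]$ has norm $O(\sqrt{p+q})$ with probability at least $1-2e^{-(p+q)}$ \cite[Theorem 4.4.5]{Vershynin}.

\begin{lemma}\label{lem:lookup}
Let $x_a$ be mutually orthogonal vectors with $\|x_a\|\asymp1$, and let $z_a$ be arbitrary vectors of a common length with components in $\{-1,0,1\}$. There is a circuit, discrete at each $x_a$, that sends each $x_a$ to $z_a$.
\end{lemma}

\begin{proof}
There are $O(\nu)$ indices $a$. Choose independent random sign vectors $r_a$. With positive probability both the matrix with columns $r_a$ and the matrix with columns $r_az_a$ (componentwise product) have norm $O(\sqrt\nu)$. The linear maps $x_a\mapsto r_a$ and $x_a\mapsto r_az_a$, extended by zero on the orthogonal complement, then have norm $O(1)$. Multiply their outputs componentwise.
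\end{proof}

We call such a circuit a \emph{lookup}. Masking by random signs is the binding operation used in vector symbolic models such as \cite{Cotteret}.

\subsection{Codes}

Put $\lambda=10^{-6}$, and let $\Pi$ denote orthogonal projection onto constant functions. By Selberg's theorem, the Cayley graphs of $SL_2(\F_p)$ with respect to the four elementary matrices $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&0\\\pm1&1\end{smallmatrix}\right)$ have a spectral gap independent of the prime $p$ \cite{Lubotzky}. Let $\sigma_1,\dots,\sigma_{d_0}$ list all products of a large fixed length of these matrices and the identity. The operator $P_0f(i)=d_0^{-1}\sum_af(i\sigma_a)$ then satisfies $\|P_0-\Pi\|\le\lambda/3$.

Put $d=d_0^2$. As $d$ is large, the Gilbert--Varshamov bound gives a linear code $C_0\subset\F_3^d$ of dimension at least $9d/10$ and minimum distance greater than $d/100$.

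Given permutations $\pi_1,\dots,\pi_d$ of a set $V$, the \emph{Tanner code} consists of those $x\in\F_3^{V\times[d]}$ for which
\begin{equation}\label{eq:tanner}
\big(x(v,a)\big)_a\in C_0\quad\text{and}\quad\big(x(\pi_av,a)\big)_a\in C_0\qquad(v\in V).
\end{equation}
These are at most $d|V|/5$ linear conditions. Call the code \emph{expanding} if $Pf(v)=d^{-1}\sum_af(\pi_av)$ satisfies $\|P-\Pi\|\le\lambda$. Put
\[
|x|_*^2=\frac1{|V|}\sum_v\max_a|x(v,a)|^2.
\]
This norm is uniformly equivalent to $\|\cdot\|$ when $|V|\asymp\nu$. The next lemma is a version for real inputs of the decoders of Sipser and Spielman \cite{SS} and Z\'emor \cite{Zemor}.

\begin{lemma}\label{lem:restore}
Consider an expanding Tanner code with $|V|\asymp\nu$, where $C_0$ may be replaced by any fixed code of relative distance greater than $10^{-4}$. There is a circuit $R$, discrete at codewords, such that $|R(x)-z|_*\le\frac12|x-z|_*$ whenever $z$ is a codeword and $|x-z|_*\le\lambda/4$.
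\end{lemma}

\begin{proof}
All units take values in $[-1,1]$. The first layer sends numbers within $1/4$ of $-1$, $0$ or $1$ to that integer. Put $\lambda_0=1/20000$. For each local codeword, the tuples in the cube that differ from it in at most a fraction $\lambda_0$ of places form a compact set. These sets are disjoint, so there is a smooth unit that sends each set to its codeword. Apply it to the second family of tuples in \eqref{eq:tanner}, and then to the first.

After the first layer, the set $A$ of vertices whose first tuple is wrong has density $\alpha\le16|x-z|_*^2\le\lambda^2$. The second tuple at $v$ is decoded wrongly only if $P1_A(v)>\lambda_0$. The mean square of $P1_A$ is at most $\alpha^2+\lambda^2\alpha$, so these vertices have density at most $2\lambda^2\alpha/\lambda_0^2\le\alpha/256$. The same argument with $P^{\mathsf T}$ shows that the last layer does not increase this density. Hence $|R(x)-z|_*^2\le4\alpha/256\le|x-z|_*^2/4$.
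\end{proof}

For large $r$ let $\Gamma=\F_2^r$. By Bertrand's postulate we can choose groups $L,H,H'$ of the form $SL_2(\F_p)$ such that, with $\nu=2^r|L|$,
\[
\frac{18(r+1)}{\lambda^2}\le|L|=O(r),\qquad |H|\asymp r,\quad |H|\le|L|,\quad 3^{|H|}\le\nu^{1/3},\qquad |H'|\asymp2^r.
\]
We take the least $r$ above a large constant for which $2^r|H|\ge m$ and $2^r\nu\ge N$. Since $2^r|H|\asymp\nu$ and $2^r\nu\asymp\nu^2/\log\nu$, this gives $\nu=O(S(M))$.

\paragraph{The main code.} Choose $\gamma:L\to\Gamma$ so that the mean of $\chi\circ\gamma$ has modulus at most $\lambda/3$ for every nontrivial character $\chi:\Gamma\to\{\pm1\}$. By Hoeffding's inequality a random choice fails with probability at most $2^{r+1}e^{-(r+1)}<1$. Let $C$ be the Tanner code on $\Gamma\times L$ for the $d$ permutations
\[
(g,i)\longmapsto\big(g+\gamma(i\sigma_a),\ i\sigma_a\sigma_{a'}\big).
\]
This is a zig-zag product \cite{RVW}; for other Tanner codes with large abelian symmetry groups see \cite{JMOPT}. On functions $\chi(g)f(i)$ the operator $P$ acts as $P_0\,\mathrm{diag}(\chi\circ\gamma)\,P_0$. For trivial $\chi$ this is $P_0^2$. Otherwise its norm is at most $\lambda$, as we see by replacing each $P_0$ with $\Pi$ at cost $\lambda/3$. Thus $C$ is expanding, and it is invariant under translation by $\Gamma$.

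\paragraph{The auxiliary code.} Let $D$ and $D'$ be the Tanner codes on $H$ and $H'$ for the permutations $i\mapsto i\sigma_a\sigma_{a'}$. The code $D$ is invariant under $\mathsf T_hv(i,a)=v(hi,a)$, and $\mathsf T_h\mathsf T_{h'}=\mathsf T_{h'h}$. The tensor product $D'\otimes D$ lies in the Tanner code on $H'\times H$ for the $d^2$ product permutations and the local code $C_0\otimes C_0$. That code is expanding, because its operator is $P_0^2\otimes P_0^2$. Lemma~\ref{lem:restore} therefore applies to both $C$ and $D'\otimes D$.

\subsection{Reading, writing and execution}

\paragraph{Registers.} Let $e$ be the largest even integer with $2^e\le\dim C$, so that $\nu\le2^e=O(\nu)$. Fix $2^e$ coordinates on which words of $C$ take arbitrary values, and index them by $\F_2^e$. For each $w\in\F_2^e$ choose a codeword that equals the Walsh function $j\mapsto(-1)^{w\cdot j}$ on these coordinates. We call it a \emph{register} holding $w$.

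Walsh functions are orthogonal, so any table indexed by the contents of one register is available by lookup. Multiplying two Walsh functions and then performing a lookup adds two registers in $\F_2^e$. Circuits can therefore extract and concatenate substrings, and can compute any function of two strings of length at most $e/2$.

\paragraph{Encoding.} A \emph{digit} is an element of $\F_3^H$. It carries $\Theta(\log\nu)$ bits and fits in half a register. Pad each $v\in\F_3^{L\times[d]}$ with zeros and cut it into $\lceil|L|/|H|\rceil=O(1)$ \emph{blocks}, each indexed by $H\times[d]$. For a character $\chi$, write $(\chi\otimes v)(g,i,a)=\chi(g)v(i,a)$ and put
\[
V_\chi=\{v:\ \chi\otimes v\in C\text{ and every block of $v$ lies in }D\}.
\]
For $\chi\otimes v$, the conditions \eqref{eq:tanner} at $(g,i)$ are equivalent to those at $(0,i)$. Hence
\[
\dim V_\chi\ge d|L|\big(1-\tfrac15-\tfrac25\big)\ge|H|+r+1.
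\]
A random linear map $\Lambda:\F_3^{L\times[d]}\to\F_3^H$ fails to be surjective on $V_\chi$ with probability at most $3^{|H|-\dim V_\chi}\le3^{-r-1}$. We may therefore fix one $\Lambda$ that has a linear right inverse $\Lambda_\chi^{-1}:\F_3^H\to V_\chi$ for every $\chi$. A list $\mathbf x=(\mathbf x_\chi)$ of $2^r$ digits is encoded linearly as
\[
\mathrm{Enc}(\mathbf x)=\sum_\chi\chi\otimes\Lambda_\chi^{-1}\mathbf x_\chi\in C.
\]

\begin{lemma}\label{lem:read}
From $\mathrm{Enc}(\mathbf x)$ and a register holding $\chi$, a register holding $\mathbf x_\chi$ can be obtained in $O(\log\nu)$ steps. Each step applies one of $O(1)$ circuits, which may consult a register holding the step number. Between steps the data consist of $O(1)$ words of $C$ and $D'\otimes D$.
\end{lemma}

\begin{proof}
\emph{Stage 1: projection.} Let $\tau_j$ be translation by the $j$th basis vector $e_j$ of $\Gamma$. Start with a scratch word $z=\mathrm{Enc}(\mathbf x)$, and for $j=1,\dots,r$ perform
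\begin{equation}\label{eq:fold}
z\longleftarrow-\big(z+\chi(e_j)\tau_jz\big)\quad\text{in }\F_3.
\end{equation}
This resembles the folding of Reed--Solomon codes in \cite{FRI}. It keeps $z$ in $C$. It preserves the component of $\chi'$ if $\chi'(e_j)=\chi(e_j)$, because $-2=1$, and removes it otherwise. At the end $z=\chi\otimes v$, where $v\in V_\chi$ and $\Lambda v=\mathbf x_\chi$.

We must perform all $r$ steps with $O(1)$ circuits. The step $j=1$ has its own circuit. Let $\mathcal U_j$ be the space of real vectors that are even under $\tau_1,\dots,\tau_{j-1}$ and odd under $\tau_j$. These spaces are mutually orthogonal and invariant under translations. Hence there is a single matrix $U$ of norm one that equals $\tau_{j+1}$ on $\mathcal U_j$ for all $1\le j<r$.

For $j\ge2$ put $m_j(g,i,a)=\chi(g)(-1)^{g_{j-1}}$, which is the product of two lookups. Before step $j$ we have $\tau_iz=\chi(e_i)z$ for $i<j$, so $m_jz\in\mathcal U_{j-1}$. It follows that
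\[
m_j\,U(m_jz)=m_j\,(\tau_jm_j)\,\tau_jz=\chi(e_j)\tau_jz.
\]
One circuit therefore performs \eqref{eq:fold} for every $j\ge2$.

\emph{Stage 2: spreading.} Choose $\Theta(|H'|)$ coordinates on which words of $D'$ take arbitrary values, and label them by the elements $f\in\F_3^H$, using each label equally often. This is possible because $3^{|H|}=o(|H'|)$. For $h\in H$ choose $G_h\in D'$ that equals $f(h)$ at every coordinate labelled $f$.

By touring a spanning tree, choose $h_0,\dots,h_\ell=1$ in $H$ with $\ell\le2|H|$, such that each $h_{j-1}h_j^{-1}$ is elementary and $h_1,\dots,h_\ell$ cover $H$. Put $G^{(j)}=G_{h_j}$ if $j\ge1$ is the first index at which this element occurs, and $G^{(j)}=0$ otherwise. For each block $v'$ of $v$, start with a scratch word $\Psi=0$, and for $j=1,\dots,\ell$ perform
\begin{equation}\label{eq:horner}
\Psi\longleftarrow\big(\mathrm{id}\otimes\mathsf T_{h_{j-1}h_j^{-1}}\big)\Psi+G^{(j)}\otimes v'\quad\text{in }\F_3.
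\end{equation}
This keeps $\Psi$ in $D'\otimes D$ and ends with $\Psi=\sum_hG_h\otimes\mathsf T_hv'$.

Only four permutations occur in \eqref{eq:horner}. The last term is the componentwise product of $G^{(j)}\otimes\mathbf1$, which is a lookup, and $\mathbf1\otimes v'$. To obtain the latter, multiply $z$ by $\chi$, average over $\Gamma$, select the block and make $d|H'|$ copies. The last three operations form a linear map of norm at most $(d|H'|/2^r)^{1/2}=O(1)$.

\emph{Stage 3: recognition.} Fix a block $v'$ and $a\in[d]$. The entry of $\Psi$ at a coordinate labelled $f$ and at $(i,a)$ is $\sum_hf(h)v'(hi,a)$. Replace each such entry by the corresponding cube root of unity, regarded as a point of $\R^2$. The resulting vector has norm $\asymp1$ and depends only on $v'(\cdot,a)$. Different values of $v'(\cdot,a)$ give orthogonal vectors, as we see by summing over $f$ for each $i$. A lookup therefore puts the contribution of $v'(\cdot,a)$ to $\Lambda v$ into a register. The sum of these $O(1)$ digits is $\mathbf x_\chi$.
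\end{proof}

\begin{lemma}\label{lem:program}
There is a set of \emph{patterns} with components in $\{-1,0,1\}$, consisting of distinct \emph{waiting} patterns $z_c$ $(c\in\mathcal C)$ and further \emph{busy} patterns. There are also circuits $R,B,F_0,\dots,F_k$, discrete at each $z_c$, a norm $|\cdot|_*\asymp\|\cdot\|$ and a constant $\rho_0>0$ such that:
\begin{enumerate}
\item[(a)] If $z$ is a pattern and $|x-z|_*\le\rho_0$, then $|R(x)-z|_*\le\frac12|x-z|_*$. Moreover all components of $B(x)$ equal $0$ if $z$ is waiting and $1$ if $z$ is busy.
\item[(b)] From $z_c$, one application of $F_s$ followed by $O(t(c,s)\log\nu)$ applications of $F_0$ leads through busy patterns to $z_{c\cdot s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Name each control state by a pair $(w,\chi)$ with $w\in\F_2^e$. Its \emph{instruction} lists its successors, their types and labels, and any memory address and values to be written. This is $O(\log\nu)$ bits, or $O(1)$ digits. For each digit position there is a lookup that sends $w$ to $\mathrm{Enc}(\mathbf x)$, where $\mathbf x_\chi$ is that digit of the instruction of $(w,\chi)$. The memory is a further word $\mathrm{Enc}(\mathbf x)$, with each bit stored as one entry of one digit.

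A pattern consists of the memory word, the scratch words, and $O(1)$ registers, which include the control state, its label and a counter. We store the two labels as distinct nonzero strings. In $z_c$ the scratch words vanish, and the counter and all auxiliary registers hold zero. The circuit $F_s$ records $s$ in a register and sets the counter to $1$.

One step of $M$ is performed as follows. Fetch the digits of the current instruction by lookups and Lemma~\ref{lem:read}, and assemble its fields in registers. For a working state, read the addressed digit of memory by Lemma~\ref{lem:read} and extract the bit. Overwrite it by adding to the memory word a multiple of the encoding of the corresponding unit vector, which is a lookup from the address. Select the successor according to this bit, or according to $s$ for a waiting state. Finally clear the scratch words and auxiliary registers, and set the counter to $0$ if the successor is waiting and to $1$ otherwise.

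This is a list of $O(\log\nu)$ operations of $O(1)$ kinds, indexed by the counter. The circuit $F_0$ evaluates all kinds side by side, including the update of the counter, and selects one result using multipliers $0$ and $1$ looked up from the counter. The busy patterns are those that arise with nonzero counter. This proves (b). At $z_c$, every register is valid and the scratch words are zero. Every lookup then receives one of its orthogonal inputs, and $U$ and the averaging map receive zero. So all the circuits are discrete there.

For (a), apply Lemma~\ref{lem:restore} to each word of the pattern and add the norms. For $B$, look up whether the counter is nonzero, average the result, and apply a smooth step that is constant near $0$ and near $1$. Then take $\rho_0\le\lambda/4$ small enough.
\end{proof}

\subsection{An excitable clock}

We iterate these circuits using two copies $X,Z$ of the pattern that update in turn, as in Branicky \cite{Branicky}. We add triggers $a_1,\dots,a_k\in\R$, and a clock $\zeta\in\R^2$ with radius $\varrho$ and angle $2\pi\vartheta/5T$, where $T$ is a large constant and $\vartheta\in\R/5T\mathbb Z$.

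Take smooth functions $\alpha,\beta,\gamma_0$ of $\vartheta$, with values in $[0,1]$, that equal $1$ on $[T,2T]$, $[3T,4T]$ and $[-1,1]$ respectively and vanish at distance $1$ or more from these intervals. Take smooth steps $\psi_1,\psi_2$ that rise from $0$ to $1$ on $[0.75,0.8]$ and $[0.85,0.9]$ respectively. The equations are
\begin{equation}\label{eq:ideal}
\begin{aligned}
\dot X&=-X+(1-\alpha)R(X)+\alpha\Big[B(Z)F_0(Z)+\sum_s\psi_2(a_s)F_s(Z)\Big],\\
\dot Z&=-Z+(1-\beta)R(Z)+\beta R(X),\\
\dot a_s&=-a_s+(1-\beta)\psi_1(a_s),\\
\dot\vartheta&=1-(1+\vartheta)\gamma_0(\vartheta)\big(1-B(Z)\big)\prod_s\big(1-\psi_2(a_s)\big),\qquad\dot\varrho=1-\varrho,
\end{aligned}
\end{equation}
with $\vartheta$ represented in $[-2,5T-2)$.

Write this system as $\dot x=-x+\Phi(x)$, cutting $\Phi$ off smoothly outside $|a_s|\le2$, $\frac12\le\varrho\le2$. Replace each of $a_s$ and $\zeta$ by $\nu$ copies, and evaluate $\Phi$ at their means. Then $\Phi$ is a circuit, the means obey \eqref{eq:ideal}, and deviations from the means decay at rate $1$. Let $x_c$ be the point with $X=Z=z_c$, $a=0$ and $\zeta=(1,0)$. Its components lie in $\{-1,0,1\}$, and $\Phi$ is discrete there. Extend $|\cdot|_*$ by adding the norms of the parts. For $\bar a\in\R^k$, let $x_c+\bar a$ denote $x_c$ with all copies of the triggers set to $\bar a$.

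\begin{lemma}\label{lem:clock}
There are constants $T,\rho_1,\mu_0>0$ such that
\begin{equation}\label{eq:contract}
|\Phi(x)-x_c|_*\le\tfrac12|x-x_c|_*\qquad\text{if }|x-x_c|_*\le\rho_1,
\end{equation}
and the following holds. Suppose that $\|\dot x+x-\Phi(x)\|\le\mu_0$ and $\|x(0)-(x_c+\bar a)\|\le\mu_0$, where $\bar a$ has Euclidean length at most $1.02$. Say that $x$ \emph{reaches} $c'$ when $|x-x_{c'}|_*\le\rho_1/4$.
\begin{enumerate}
\item[(a)] Either $|Z-z_c|_*\le\rho_0$ for all time, or $x$ reaches $c\cdot s$ for some $s$.
\item[(b)] If $\bar a_s\ge0.95$, then $x$ reaches $c\cdot s$ in time $O(t(c,s)\log\nu)$.
\item[(c)] If $|\bar a|\le0.1$, then $x$ reaches $c$ in time $O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose $T$, then $\rho_1$, then $\mu_0$. Near $x_c$ the parts of $\Phi$ are $R(X)$, $R(Z)$, $0$, and a function of $\zeta$ that fixes $(1,0)$ and has zero derivative there. This gives \eqref{eq:contract}.

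Along the curve, $X$ and $Z$ are bounded independently of $T$, and $\varrho=1+O(\mu_0)$. A trigger that is at most $0.74$ remains so, and decays to size $O(\mu_0)$. While $\beta=0$, a trigger that is at least $0.85$ is at least $0.9$ from one time unit later onwards. Also, while $\beta=0$, if $Z$ is within $\rho_0$ of a pattern then it stays so, and its distance decays at rate $1/2$ down to $O(\mu_0)$. The same is true of $X$ while $\alpha=0$.

Now suppose that $\vartheta\in[-2,2]$, that $|Z-z|_*\le\rho_0$ for a pattern $z$, and that one of the following holds:
\begin{itemize}
\item $z$ is busy and all triggers are at most $0.74$; put $z'=F_0(z)$.
\item $z$ is waiting, $a_s\ge0.9$ and the other triggers are at most $0.74$; put $z'=F_s(z)$.
\end{itemize}
These conditions on $Z$ and the triggers persist until $\vartheta=3T-1$. So $\dot\vartheta=1+O(\mu_0)$ until $\vartheta=5T-2$. While $\alpha>0$ we have $|Z-z|_*\le e^{-T/4}\rho_0+O(\mu_0)$. Circuits have bounded Lipschitz constants, so for large $T$ and small $\mu_0$ the square bracket in \eqref{eq:ideal} is then within $\rho_0/8$ of $z'$.

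It follows that $|X-z'|_*\le\rho_0/4$ when $\vartheta=2T$. This remains true for the rest of the revolution, because $X$ is driven towards a convex combination of points within $\rho_0/8$ of $z'$. In the same way, from $\vartheta=4T$ onwards we have $|Z-z'|_*\le\rho_0/4$ and all triggers are below $0.1$ in modulus.

If $z'$ is busy, the first condition holds with $z'$ at the end of the revolution. If $z'=z_{c'}$ is waiting, then up to $O(\mu_0)$ we have $\dot\vartheta\ge1$ on $[-2,-1]$ and $\dot\vartheta=-\vartheta$ on $[-1,1]$. The clock stops, and $x$ reaches $c'$ in bounded time.

Initially at most one trigger exceeds $0.74$, because $1.02/\sqrt2<0.73$. Until a trigger is at least $0.85$, the variables $X,Z,\vartheta$ remain within $O(\mu_0)$ of rest. If $a_s$ is ever at least $0.85$, then one time unit later $\vartheta\in[-2,2]$ and the second condition holds. Lemma~\ref{lem:program}(b) now gives (a) and (b). In case (c) all triggers decay.
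\end{proof}

\subsection{Realisation by cells}\label{app:cells}

For small $\kappa>0$ put
\[
\phi_\kappa(x)=\frac{\phi(\theta+\kappa x)-1/2}{\phi(\theta+\kappa)-1/2}.
\]
For either activation function, $\phi_\kappa$ is odd, nondecreasing and concave on $[0,\infty)$. It fixes $0$ and $\pm1$, and it tends to the identity in $C^1$ on bounded sets as $\kappa\to0$. Write $\Delta(x)=\min\{1,\min_c\|x-x_c\|\}$.

\begin{lemma}\label{lem:approx}
For each fixed $\mu>0$ there is a feedforward network
\[
\hat h_1(x)=A_1x+b_1,\qquad\hat h_j=A_j\phi(\hat h_{j-1})+b_j,\qquad\tilde\Phi=A_{\ell+1}\phi(\hat h_\ell)+b_{\ell+1},
\]
of width $O(\nu)$, with $\|\tilde\Phi(x)-\Phi(x)\|\le\mu\Delta(x)$ for all $x$. The depth $\ell$, the norms of all $A_j$ and $b_j$, the absolute row sums of $A_{\ell+1}$ and the entries of $b_{\ell+1}$ are $O(1)$.
\end{lemma}

\begin{proof}
Networks with one hidden layer approximate any smooth function on a cube in the norm $\sup|\cdot|+\mathrm{Lip}(\cdot)$. To see this, approximate in $C^1$ by a polynomial and write the polynomial as a combination of powers of linear forms. This leaves a function $f$ of one variable, which we may take to be smooth with compact support. The integrals $\int f'(t)\phi(\theta+(x-t)/h)\,dt$ converge to $f$ in $C^1$ as $h\to0$. For fixed $h$ their Riemann sums converge in the stated norm, since $\phi'$ has bounded variation.

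The approximation can also be made exact on a given finite set. Indeed, by density the values of such networks on that set are arbitrary, so the errors there can be removed by adding small multiples of finitely many fixed networks.

Each unit $g$ has compact support, so for small $\kappa$ it is a smooth function of $\phi_\kappa$ applied to its arguments. Hence, for any $\mu'>0$, there is a network $\tilde g$ with two hidden layers such that $\tilde g-g$ has supremum and Lipschitz constant at most $\mu'$ on the whole space, and vanishes on the finite set in the definition of discreteness. Replace each unit in this way. Evaluated on the exact input to a layer, the replacement makes an error $O(\mu'\Delta(x))$, since that input is within $O(\|x-x_c\|)$ of its value at $x_c$. The modified layers have Lipschitz constants bounded independently of $\mu'\le1$. So the total error is $O(\mu'\Delta(x))$.
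\end{proof}

We choose constants $\mu,\omega,\kappa_0,\kappa,\eta$ in this order, each sufficiently small in terms of those before it, with $\mu\le\mu_0/2$. Introduce sensors $p_{s,i}$ for $1\le s\le k$ and $1\le i\le\nu$. Let $J(p)$ be the vector that equals $\nu^{-1}\sum_i\phi_\kappa(p_{s,i})$ on every copy of $a_s$ and vanishes elsewhere. The network is
\begin{equation}\label{eq:network}
\begin{aligned}
\dot x&=-x+(1-\omega)\phi_{\kappa_0}(x)+\omega G+J(p),&G&=A_{\ell+1}\phi(h_\ell)+b_{\ell+1},\\
\dot h_1&=-h_1+A_1\phi_{\kappa_0}(x)+b_1,&\dot p&=-p,\\
\dot h_j&=-h_j+A_j\phi(h_{j-1})+b_j\quad(2\le j\le\ell).
\end{aligned}
\end{equation}
In the variables $y=(\theta+\kappa_0x,\,h,\,\theta+\kappa p)$ this has the form \eqref{eq:ctrnn}, with $O(\nu)$ cells and $\|W\|,\|b\|=O(1)$. We add uncoupled cells to make $n/\nu$ a fixed integer, so that the two normalisations of $\|\cdot\|$ differ by a fixed factor.

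Since $\tilde\Phi(x_c)=\phi_{\kappa_0}(x_c)=x_c$, the point $\xi_c$ given by $x=x_c$, $h_j=\hat h_j(x_c)$, $p=0$ is an equilibrium. Let $u_s$ add $1$ to every $p_{s,i}$, so that $\|u_s\|=\kappa$ in the variables $y$. Put $\delta=1.01\kappa$ and $\rho=0.01\kappa$.

Consider an $\eta$-orbit that starts within $\delta$ of $\xi_c$. By \eqref{eq:orbit} it stays within $\eta$ of the curve
\[
e^{-t}y(0)+\int_0^te^{-(t-t')}\big(W\phi(y(t'))+b\big)\,dt',
\]
which solves \eqref{eq:ctrnn} with a forcing of norm at most $\|W\|\eta/4\epsilon$. If the interval is finite, continue this curve without forcing. It therefore suffices to study \eqref{eq:network} with a forcing of norm at most $\eta'$, where $\eta'\le\omega^4$ is as small as we wish. In the estimates below, implied constants may depend on $\mu$ but not on the later constants, and derivatives of norms are upper right derivatives.

\paragraph{Sensors.} We have $\|p(0)\|\le1.01$, and we may assume $\mathrm{Lip}(\phi_\kappa)\le1.001$. So $J(p(t))=J^0(t)+O(\eta')$, where $J^0(t)=J(e^{-t}p(0))$ and $\|J^0(t)\|\le1.001e^{-t}\|p(0)\|$. The vector $\bar a=\int_0^\infty J^0dt\in\R^k$ has length at most $1.02$. For a start within $\rho$ of $\xi_c$ we have $|\bar a|\le0.1$. For a start within $\rho$ of $\xi_c+u_s$ we have $\bar a_s\ge0.95$, because $\phi_\kappa(x)\ge x$ on $[0,1]$.

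\paragraph{Range of $x$.} Let $Q\ge1$ be a constant bounding all components of $G$. Put $Q(t)=Q+\int_0^t\max_i|J^0_i|\le Q+2$, and let $E(t)$ be the distance from $x(t)$ to the cube $\max_i|x_i|\le Q(t)$. Since $|\phi_{\kappa_0}(x_i)|\le|x_i|$ for $|x_i|\ge1$, the equation for each component outside this cube gives
\begin{equation}\label{eq:E}
\dot E\le-\omega E+O(\eta').
\end{equation}
On $[-Q-2,Q+2]$ the function $\phi_{\kappa_0}-\mathrm{id}$ is as small as we wish in $C^1$, and it vanishes at $0,\pm1$. Outside this interval it has Lipschitz constant at most $1$. Thus we can choose $\kappa_0$ so that
\begin{equation}\label{eq:identity}
\|\phi_{\kappa_0}(x)-x\|\le\omega^2\Delta+E.
\end{equation}

\paragraph{Lag of the hidden layers.} Put $Y_j=\|h_j-\hat h_j(x)\|$ and $Y_0=\|\phi_{\kappa_0}(x)-x\|$. For a constant $K_1\ge1$ we have $\|G-\tilde\Phi(x)\|\le K_1Y_\ell$ and
\[
\dot Y_j\le-Y_j+K_1\big(Y_{j-1}+\|\dot x\|+\eta'\big)\qquad(1\le j\le\ell).
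\]
So $Y=\sum_{j=1}^\ell(2K_1)^{\ell+1-j}Y_j$ satisfies $\|G-\tilde\Phi(x)\|\le Y$ and $\dot Y\le-Y/2+O(Y_0+\|\dot x\|+\eta')$. From \eqref{eq:network}, \eqref{eq:identity} and Lemma~\ref{lem:approx},
\begin{equation}\label{eq:slow}
\big\|\dot x-\omega(\Phi(x)-x)-J^0\big\|\le\omega\big((\mu+\omega)\Delta+Y\big)+O(E+\eta').
\end{equation}
Also $\|\Phi(x)-x\|=O(\Delta+E)$. Substituting the resulting bound on $\|\dot x\|$, for small $\omega$ we obtain
\begin{equation}\label{eq:Y}
\dot Y\le-Y/4+O\big(\omega\Delta+E+\eta'+\|J^0\|\big).
\end{equation}

\paragraph{Following the clock.} For small $\kappa$, the quantities $\|x(0)-x_c\|$, $E(0)$ and $Y(0)$ are at most $\omega^3$. Then \eqref{eq:E} and \eqref{eq:Y} give $E=O(\omega^3)$ and $Y=O(\omega+e^{-t/4})$. Put $t_0=4\ln(1/\omega)$. By \eqref{eq:slow},
\[
x(t_0)=x_c+\bar a+O(\omega t_0),\qquad\|\omega^{-1}\dot x+x-\Phi(x)\|\le\mu+O(\omega)\le\mu_0\quad(t\ge t_0).
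\]
Lemma~\ref{lem:clock} therefore applies in the slow time $\omega(t-t_0)$.

\paragraph{Settling.} For $c'\in\mathcal C$ put $\mathcal V=|x-x_{c'}|_*+\sqrt\omega\,Y$. While $\mathcal V\le\rho_1$, \eqref{eq:contract} and \eqref{eq:slow} give
\[
\frac{d}{dt}|x-x_{c'}|_*\le-\frac\omega4|x-x_{c'}|_*+O\big(\omega Y+E+\eta'+\|J^0\|\big).
\]
Here $\mu+\omega$ needs to be small only compared with the constants relating the two norms, which do not depend on $\mu$. Adding $\sqrt\omega$ times \eqref{eq:Y}, for small $\omega$ we find
\begin{equation}\label{eq:V}
\dot{\mathcal V}\le-\frac\omega8\mathcal V+O\big(E+\eta'+\|J^0\|\big).
\end{equation}
When $\eta'=0$, inequalities \eqref{eq:E} and \eqref{eq:V} and the equation $\dot p=-p$ show that $\xi_{c'}$ is exponentially stable.

Suppose that $x$ reaches $c'$ at a time $t\ge t_0$. Then $\mathcal V\le\rho_1/2$, and this remains true because the last term in \eqref{eq:V} is $O(\omega^3)$. By \eqref{eq:E} and \eqref{eq:V}, $\mathcal V$ then decays exponentially down to $O(\eta'/\omega^2)$. For small $\eta$, the original $\eta$-orbit is therefore within $\rho$ of $\xi_{c'}$ after a further bounded time, and stays so. An exact solution converges to $\xi_{c'}$.

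\paragraph{Conclusion.} Lemma~\ref{lem:clock}(b) and (c) now give part (i) of Theorem~\ref{thm:main}. They also give a connection from $\xi_c$ to $\xi_{c\cdot s}$, starting at $\xi_c+u_s$. Conversely, by Lemma~\ref{lem:clock}(a), a solution starting within $\delta$ of $\xi_c$ either converges to some $\xi_{c\cdot s}$ or keeps $Z$ within $\rho_0$ of $z_c$. By Lemma~\ref{lem:program}(a) no other pattern lies that close to $z_c$, so there are no other connections. This proves (ii).

For (iii), take $o$ to be supported on the label register of $Z$, and equal there to a multiple of the difference of the Walsh functions of the two labels. These functions are orthogonal and have mean zero, so we can arrange $\langle o,\xi_c\rangle=\pm2$ with $\|o\|=O(1/\kappa_0)$. For small $\kappa$ we have $\|o\|\rho\le1$. \qed

\section{Proof of the lower bound in Theorem~\ref{thm:converse}}\label{app:converse}

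Take a $(K,\eta)$-recogniser with $n$ cells; we may assume $n\ge2$. Let $h$ be a small fixed rational number. Round $b,y^0,u_s,o$ to the grid $h^2\mathbb Z^n$. Round the entries of $W$ to multiples of $h/\lceil\sqrt n\rceil$, independently and without bias. By the matrix bound in Appendix~\ref{app:circuits}, some outcome $\bar W$ has $\|\bar W-W\|=O(h)$. On $h^2\mathbb Z$, replace $\phi$ by a rational-valued function $\bar\phi$ that is within $h$ of it and is eventually constant in both directions. With $\bar b$ the rounded bias, consider the iteration
\begin{equation}\label{eq:euler}
y\longleftarrow\text{a nearest grid point to }\ y+h\big(-y+\bar W\bar\phi(y)+\bar b\big).
\end{equation}

One step gives a point of norm at most $(1-h)\|y\|+O(h)$. So $\|y\|$ stays bounded, independently of $h$, if rounded kicks are at least $1/h$ steps apart. The piecewise linear interpolation with time step $h$ solves \eqref{eq:ctrnn} with forcing $O(h)$. This remains true if its first segment starts at the exact initial state, or at the result of the exact kick, since these differ from the rounded points by at most $h^2$. Fix $h$ so that these curves are $\eta$-orbits, and so that rounding $o$ changes the readout by less than $1$.

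The grid coordinates of $y$ are integers whose squares have sum $O(n)$. They can therefore be written in unary with $O(n)$ symbols. Likewise $\sum_{ij}\bar W_{ij}^2\le n\|\bar W\|^2$, so $\bar W$ and the other rounded data form a string of $O(n^2)$ bits.

There are $2^{O(n)}$ possible states. After a suitable number $2^{O(n)}\ge1/h$ of steps, \eqref{eq:euler} is therefore on a cycle. The point reached recurs at arbitrarily late times, and so is the endpoint of an $\eta$-orbit of duration at least $t_*$, however large $t_*$ is.

The following procedure thus recognises $\mathcal L$. Begin at the point obtained from the rounded $y^0$ by this many steps. On receiving a symbol, add the rounded kick, perform the same number of steps, and output the sign of the rounded readout. A fixed Turing machine does this on a tape of length $O(n)$, given read access to the string of data. Simulating it takes $O(n)$ bits of memory and $O(n)$ control states.

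It remains to store the string, which we do in the table of successors, following Chaitin \cite{Chaitin}. Cut it into $O(n^2/\log n)$ blocks of $\lceil\log_2n\rceil$ bits. A binary tree of $O(n^2/\log n)$ working states reads a block number from a fixed part of memory. Each leaf leads into a chain of states that writes the corresponding block to another fixed part. One chain for each possible block suffices, and these use $O(n\log n)$ states. The Turing machine makes every such request from the same state and head position, so all chains return to the same control state.

The resulting machine has $m=O(n)$ and $N=O(n^2/\log n)$. By \eqref{eq:size}, $S(\mathcal L)=O(n)$. \qed

\end{document}
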